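# First passage times of Lévy processes over an arbitrary one-sided boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a Lévy process stays below a boundary $f$ up to a large time. The function $f$ need not be monotone, of one sign, or even measurable. We assume that the process is stochastically compact and that $\mathbb P(X_t>0)$ stays away from $0$ and $1$. Neither Spitzer's condition nor a limit law is required.

Our first result extends Spitzer's formula to every boundary of smaller order than the process, with $f$ replaced by an effective boundary and with an error of higher order. Our second result bounds the effect of a boundary from both sides by two explicit integrals. For every boundary that is bounded above or below, this gives a necessary and sufficient condition for the asymptotics to be those of a constant boundary. Within this class of processes, it answers a question of Aurzada, Kramm and Savov. It also disproves their conjecture on the critical exponent.

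## 1 Introduction

### 1.1 Statement of the problem and summary of results

For a Lévy process $X$ and a function $f:[0,\infty)\to(-\infty,\infty]$, let
$$P_f(T)=\mathbb P(X_t\le f(t),\ 0\le t\le T).$$
We write $P_1$ when $f\equiv1$, and we always assume that $P_f(T)>0$ for all $T$. Aurzada, Kramm and Savov [3] asked for necessary and sufficient conditions on $f$ under which $P_f$ and $P_1$ have the same asymptotic behaviour.

For Brownian motion and sufficiently regular $f$, the condition is $\int_1^\infty|f(t)|t^{-3/2}dt<\infty$, by Uchiyama [17] and Gärtner [11]. Greenwood and Novikov [12] gave a sufficient condition for Lévy processes satisfying Spitzer's condition. It is shown in [3], without Spitzer's condition, that the boundaries $1\pm t^\gamma$ preserve the survival exponent if $\gamma<1/2$. Asymptotically stable processes and walks are treated in [2] and [8].

The closest earlier results are due to Denisov, Sakhanenko and Wachtel [6, 7]. Let $c_n$ be the norming sequence of an asymptotically stable walk, and let $f_n=o(c_n)$. They prove that $P_f/P_1$ is slowly varying. Their expression for this ratio is an expectation on the survival event itself. Under a local regularity condition on the ladder heights, they also prove that the ratio stays away from $0$ and $\infty$ if $\sum_n\max_{k\le n}|f_k|/(nc_n)<\infty$. For monotone $f$ this condition is necessary.

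The present paper contains three results.

* **An asymptotic formula.** Theorem 1 computes the slowly varying ratio from the unconditioned process. It accounts for roughness of the boundary and for cancellation between its positive and negative parts.
* **Two-sided estimates.** Theorem 2 compares $\ln(P_f/P_1)$ with two deterministic integrals. They involve $X$ only through its Pruitt function.
* **A necessary and sufficient test.** Theorem 3 settles the question for every boundary that is bounded on one side, however irregular.

To our knowledge, these results are new in this generality even for Brownian motion.

There are two limitations. Our hypotheses exclude processes dominated by a drift and processes with slowly varying tails. Also, a boundary that is unbounded on both sides may escape both the test and the error term of Theorem 1.

Section 2 collects auxiliary results. Sections 3, 4 and 5 prove the three theorems.

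### 1.2 Main results

Let $X$ have triplet $(\sigma^2,b,\nu)$, and put
$$K(r)=\frac{\sigma^2+\int_{|x|\le r}x^2\nu(dx)}{r^2},\qquad h(r)=K(r)+\nu(|x|>r),\qquad c(t)=\inf\{r\ge1:th(r)\le1\}.$$
The process typically moves a distance $c(t)$ in time $t$, and needs time $1/h(y)$ to move a distance $y$. We assume throughout that
$$\liminf_{t\to\infty}\min\{\mathbb P(X_t>0),\mathbb P(X_t<0)\}>0,\qquad \limsup_{r\to\infty}\frac{h(r)}{K(r)}<\infty. \tag{H}$$
The second part is Feller's condition for stochastic compactness. Condition (H) holds for every non-zero centred process of finite variance. It holds for every process attracted, without centring, to a non-monotone strictly stable process. It also holds for many processes that have no limit law.

Write $I_k=[2^k,2^{k+1}]$ and $c_k=c(2^k)$. For a locally bounded $f$, set
$$M_k=\max\Big\{\sqrt{c_k},\ \sup_{s\le2^{k+2}}|f(s)|\Big\},\qquad \varepsilon_k=\frac{M_k}{c_k},\qquad \ell_k=\frac1{h(\sqrt{M_kc_k})}.$$
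The *effective boundary* is
$$\Gamma(t)=\mathbb E\Big[\sup_{t<s<t+\ell_k}X_s-\sup_{t<s<t+\ell_k}\big(X_s-f(s)\big)\Big],\qquad 2^k\le t<2^{k+1}.$$

**Theorem 1.** *There is $\eta>0$, depending only on $X$, with the following property. If $f$ is locally bounded and $f(t)=o(c(t))$, then, as $T\to\infty$,*
$$\frac{P_f(T)}{P_1(T)}\sim\exp\Big\{\int_1^T\big[\mathbb P(X_t\le\Gamma(t))-\mathbb P(X_t\le0)\big]\frac{dt}t+\sum_{2^k\le T}r_k\Big\},\qquad r_k=O(\varepsilon_k^{1+\eta}).$$
*In particular, if $\sum_k\varepsilon_k^{1+\eta}<\infty$, then $P_f/P_1$ has a finite positive limit if and only if the integral converges.*

Under this summability condition, $P_f(T)$ is comparable to $\exp\{-\int_1^T\mathbb P(X_t>\Gamma(t))\,dt/t\}$. This is Spitzer's formula with $\Gamma$ in place of the level $0$.

The number $\Gamma(t)$ lies between the infimum and the supremum of $f$ on the window. It is a concave functional of $f$, and in general it is not a local average.

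The next two theorems do not require $f$ to be small. Let $\lambda(t,y)$ be the length of the largest open interval containing $t$ on which $f>y$, or $0$ if there is none. Let $d(t,y)$ be the distance from $t$ to the set $\{f<-y\}$. Define
$$A(T)=\int_1^T\frac{dt}{t\,c(t)}\int_1^{c(t)}\min\{1,\lambda(t,y)h(y)\}\,dy,\qquad B(T)=\int_1^T\frac{dt}{t\,c(t)}\int_1^{c(t)}\mathbf 1_{\{2d(t,y)h(y)<1\}}\,dy.$$
Thus narrow upward openings of the boundary are discounted. A downward spike of depth $y$ counts as if it had width $1/h(y)$.

**Theorem 2.** *There is a constant $C$, depending only on $X$, such that for every $f$ and all $T\ge1$,*
$$\ln\frac{P_f(T)}{P_1(T)}\le CA(T)-C^{-1}B(T)+C.$$
*If $f(t)\ge-\Lambda c(t)$ for all large $t$, then also*
$$\ln\frac{P_f(T)}{P_1(T)}\ge C^{-1}A(T)-C_\Lambda B(T)-C_f.$$

**Theorem 3.** *Suppose that at least one of $A(\infty)$ and $B(\infty)$ is finite. This is automatic if $f$ is bounded above or below. Then $P_f(T)/P_1(T)$ has a limit in $[0,\infty]$. The limit is $\infty$ if and only if $A(\infty)=\infty$, and it is $0$ if and only if $B(\infty)=\infty$.*

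For monotone $f$, the test reduces to $\int_1^\infty(|f|\wedge c)/(tc)\,dt<\infty$. The elliptic counterpart of Theorem 3 is Burdzy's theorem on angular derivatives [5], which also assumes that one of two integrals is finite.

This assumption cannot be dropped. Let $X$ be strictly $\alpha$-stable and non-monotone, and let $f(t)=1+t^{1/\alpha}\sin(\ln t)/\ln t$ for $t\ge2$, with $f=1$ before. Then $A(\infty)=B(\infty)=\infty$. However, $\varepsilon_k$ is of order $1/k$, and $\Gamma-f=O(M_k\ell_k2^{-k})$ on $I_k$. So Theorem 1 gives a finite positive limit.

**Corollary 4.** *Let $f$ be bounded above or below, with $f\ge-\Lambda c$ eventually. Then $\ln P_f(T)=\ln P_1(T)+o(\ln T)$ if and only if $A(T)+B(T)=o(\ln T)$.*

*Put $\gamma_*=\liminf_{t\to\infty}\ln c(t)/\ln t$. For $f=1\pm t^\gamma$, the ratio $P_f/P_1$ has a finite positive limit if $\gamma<\gamma_*$. If $\gamma>\gamma_*$, its logarithm is not $o(\ln T)$.*

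It is conjectured in [3] that the threshold for $1-t^\gamma$ is $\max\{1/2,1/\alpha_-\}$, and that the threshold for $1+t^\gamma$ is $\max\{1/2,1/\alpha_+,1/\alpha_-\}$. Here $\alpha_\pm$ are the moment indices of the two tails.

Both statements fail. Take a symmetric compound Poisson process with
$$\nu(|x|>r)=\exp\Big(-\int_1^r\alpha(u)\frac{du}u\Big),\qquad r\ge1,$$
where $\alpha(u)$ alternates between $1$ and $3/2$ on rapidly growing intervals. Then (H) holds, the survival exponent is $1/2$, and $\alpha_\pm=1$. But $\gamma_*=2/3$.

**Corollary 5.** *Let $X$ be strictly $\alpha$-stable and non-monotone. Let $E\subset[0,\infty)$ be unbounded, and let $(u_j,u_j+l_j)$ be the components of $(1,\infty)\setminus\overline E$. Then*
$$\frac{\mathbb P(X_t\le1,\ t\in E\cap[0,T])}{P_1(T)}$$
*has a finite limit if and only if $\sum_j\phi(l_j/u_j)<\infty$. Here $\phi(x)$ equals $x^{1+1/\alpha}$, $x^2\ln(e+1/x)$ or $x^2$, according as $\alpha>1$, $\alpha=1$ or $\alpha<1$.*

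The last corollary confirms the intuition in [3] that Brownian motion is the worst case.

**Corollary 6.** *If $A(\infty)+B(\infty)<\infty$ for Brownian motion, then the same holds for every $X$ satisfying (H).*

**Sketch of the proofs.** As in [7, 8], we switch on the boundary one piece at a time and keep it flat afterwards.

For Theorem 1, the pieces are short compared with the elapsed time. The effect of each piece factors into a local term and a term coming from the past. The Wiener–Hopf factorisation identifies the local term with an integral of $\Gamma$.

For Theorem 2, the pieces are dyadic. We classify the affected paths by the height and the position of their last approach to the boundary.

## 2 Auxiliary results

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, constants and the meaning of "large" depend only on $X$. Put $\overline X_t=\sup_{s\le t}X_s$ and $X^*_t=\sup_{s\le t}|X_s|$. Fix $p\in(0,1/2)$ below the lower limit in (H).

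### 2.1 Technical tools regarding the boundary

**Lemma 7.** *For any function $f$ and any interval $I$, the event $\{X\le f\text{ on }I\}$ depends on $X$ only at countably many fixed times. Events of this form are positively correlated.*

*Proof.* For each rational $q$, take a countable dense subset of $\{t\in I:f(t)<q\}$. Add the countably many points of this set that are isolated from the right. By right-continuity, any crossing is detected at one of the chosen times. The event is therefore a limit of decreasing functions of finitely many independent increments, and such functions are associated [10]. ∎

### 2.2 Scaling estimates

Part (b) of the next lemma is a form of Pruitt's inequality [14].

**Lemma 8.** *There is $\beta\in(0,2]$ such that the following hold for large $r$ and $t$.*

(a) *We have $th(c(t))=1$. For $a\ge1$,*
$$a^{-2}h(r)\le h(ar)\le a^{-\beta}h(r),\qquad a^{1/2}c(t)\le c(at)\le a^{1/\beta}c(t).$$

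(b) *For every stopping time $\tau$, $\mathbb P(X^*_\tau\ge r)\lesssim h(r)\mathbb E\tau$. Moreover, $\mathbb E\min\{1,X_s^*/c(t)\}\lesssim(s/t)^{1/3}$ for $1\le s\le t$.*

(c) *There are probability densities $\varphi_t$ with $\varphi_t\lesssim1/c(t)$ and $|\varphi_t'|\lesssim c(t)^{-2}$ such that, for all intervals $\Delta$,*
$$\mathbb P(X_t\in\Delta)=\int_\Delta\varphi_t+O(1/c(t)).$$
*They satisfy $|\varphi_t-\varphi_{t-s}|\lesssim((1+s)/t)^{1/3}/c(t)$ for $s\le t/2$.*

*Proof.* (a) follows from $h(r)=2\int_r^\infty K(u)\,du/u$ and (H).

(b) Decompose $X$ into a drift $b(r)t$, a martingale with variance $tr^2K(r)$, and the jumps of modulus greater than $r$. At time $t=p/(2h(r))$, we have $\mathbb P(|X_t-tb(r)|>r)\le p/2$. Both signs of $X_t$ have probability at least $p$, so
$$|b(r)|\lesssim rh(r). \tag{1}$$
Markov's and Doob's inequalities, applied to the three parts, give the first claim. For the second, take $r=(s/t)^{1/3}c(t)$.

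(c) For small $|\xi|$,
$$|\mathbb Ee^{i\xi X_t}|\le e^{-tK(1/|\xi|)/3}\le Ce^{-(|\xi|c(t))^\beta/C}.$$
Let $\zeta$ be an independent integrable variable whose characteristic function is supported in this range of $\xi$. Let $\varphi_t$ be the density of $X_t+\zeta$. Fourier inversion gives the bounds on $\varphi_t$ and $\varphi'_t$.

It follows that every unit interval has probability $O(1/c(t))$ under the law of $X_t$. Hence adding $\zeta$ changes the probability of any interval by $O(1/c(t))$. The last claim follows from $\varphi_t(x)=\mathbb E\varphi_{t-s}(x-X_s)$ and (b). ∎

We shall use a theorem of Simon [16]; see also [1, Proposition 1.1]. Suppose that a Lévy process has unbounded variation, or has arbitrarily small jumps of both signs. Then it stays in any given neighbourhood of $0$, during any bounded time interval, with positive probability. Both hypotheses are unaffected by adding a drift.

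**Lemma 9.** (a) *Fix $N\ge1$. Uniformly for large $y$, $N^{-1}\le sh(y)\le N$ and $|z|\le Ny$,*
$$\mathbb P\Big(\sup_{u\le s}|X_u-uz/s|<y/N\Big)\ge C_N^{-1}.$$

(b) *There is $L\ge16$ with the following property. Call $y$ a* jump level *if both $\nu([8y,Ly/2])$ and $\nu((-\infty,-8y])$ are at least $h(y)/L$. Then for every large $y$ there is $y'=2^{-j}y\in[y/L,y)$ which is a jump level or satisfies $y'h(y')\ge2yh(y)$.*

*Proof.* Let $y_n\to\infty$. By Lemma 8(b), a subsequence of the processes $X_{s/h(y_n)}/y_n$ converges to a Lévy process $X'$, and the triplets converge. By Lemma 8(c), $X'_s$ has no atoms. So $\mathbb P(\pm X'_s>0)\ge p$ for all $s>0$.

If $X'$ has bounded variation, letting $s\downarrow0$ shows that it has zero drift and arbitrarily small jumps of both signs. Simon's theorem therefore applies to every such limit. Part (a) follows by taking subsequences.

Suppose that (b) fails for $L=n$ at some $y_n\ge n^2$, for every $n\ge16$. Then the limit $X'$ cannot have jumps of both signs. Its Pruitt function satisfies $rh_{X'}(r)\le2$ for $r=2^{-j}$, $j\ge1$. In particular, $X'$ has no Gaussian part.

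Estimate (1) holds for $X'$ at all scales, so its truncated drifts are bounded as $r\downarrow0$. Since its jumps have one sign, $X'$ has bounded variation. This contradicts the previous paragraph. ∎

### 2.3 One-sided exit problem with a constant boundary

Let $\Phi_t(x)=\mathbb P(\overline X_t\le x)$. Let $\mathcal U(ds,dx)$ be the renewal measure of the ascending ladder process, and put $V(x)=\mathcal U([0,\infty)\times[0,x])$. Both $\Phi_t$ and $V$ vanish for $x<0$. Hats refer to $-X$. In the compound Poisson case, ladder points are strict for $X$ and weak for $-X$.

We recall the Wiener–Hopf factorisation [4, Chapter VI], [15, Chapter 9]. The ladder time exponents satisfy
$$\kappa(q)=\exp\int_0^\infty(e^{-t}-e^{-qt})\,\mathbb P(X_t>0)\frac{dt}t,\qquad\kappa(q)\hat\kappa(q)=q.$$
At an independent exponential time of rate $q$, the variables $\overline X$ and $\overline X-X$ are independent. Their laws are $\kappa(q)\int e^{-qs}\mathcal U(ds,\cdot)$ and $\hat\kappa(q)\int e^{-qs}\hat{\mathcal U}(ds,\cdot)$.

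The Markov property of the ladder process gives
$$|V(x)-V(x')|\le V(|x-x'|),\qquad \mathcal U((s,\infty)\times[0,x])\le V(x)\Phi_s(x). \tag{2}$$
Put $v(t)=V(c(t))$. Estimates like those in the next lemma appear in [13].

**Lemma 10.** *For large $s\le t$ and all $x\ge0$,*
$$\Phi_t(x)\asymp\min\Big\{1,\frac{V(x)}{v(t)}\Big\},\qquad\frac1t\int_0^t\Phi_u(x)\,du\lesssim\frac{V(x)}{v(t)},\qquad (t/s)^p\lesssim\frac{v(t)}{v(s)}\lesssim(t/s)^{1-p}.$$
*The same holds with hats. Moreover, $v(t)\asymp1/\kappa(1/t)$ and $v(t)\hat v(t)\asymp t$.*

*Proof.* By (H) and Frullani's formula,
$$N^p\lesssim\kappa(q)/\kappa(q/N)\lesssim N^{1-p},\qquad q\le1\le N.$$
Let $\Phi^q=\int qe^{-qs}\Phi_s\,ds$. By (2), $\kappa V(1-\Phi^q)\le\Phi^q\le\kappa V$. Hence $\Phi^q\asymp\min\{1,\kappa(q)V\}$.

Take $q=1/t$. Then $\Phi_t\le t^{-1}\int_0^t\Phi_u\,du\le e\Phi^q$. In the other direction,
$$\Phi_t\ge\Phi^{q/N}-(e/N)\Phi^q\gtrsim\Phi^q$$
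for a large fixed $N$.

By Lemma 8, $\Phi_t(Cc(t))\ge1/2$ for large $C$, and $\Phi^q(c(t)/C)$ stays away from $1$. Together with subadditivity, this gives $\kappa(1/t)v(t)\asymp1$. All claims follow, and the proof for $-X$ is the same. ∎

Consequently, for large $y\le y_1$,
$$V(y)\hat V(y)\asymp\frac1{h(y)},\qquad \frac{V(y)}{V(y_1)}+\frac{\hat V(y)}{\hat V(y_1)}\lesssim\Big(\frac y{y_1}\Big)^{\beta p}. \tag{3}$$
Since $Vh\asymp1/\hat V$, we obtain $\sum_{j\ge0}V(2^jy)h(2^jy)\lesssim V(y)h(y)$. Lemma 8(b) then gives
$$\mathbb E[V(X^*_\tau);X^*_\tau\ge y]\lesssim V(y)h(y)\mathbb E\tau, \tag{4}$$
and the same with $\hat V$.

For an interval $J=[u,w]$, define the *rise* $R=\sup_JX-X_u$ and the *fall* $F=\sup_JX-X_w$.

**Lemma 11.** *Let $y$ be large and $|J|h(y)\le1$. Put $Z=\hat V(y+R)V(y+F)$. Then, for $y_1\ge y$,*
$$\mathbb EZ\lesssim\frac1{h(y)},\qquad\mathbb E[Z;R\wedge F>y]\lesssim|J|^2h(y),\qquad\mathbb E[Z;R\vee F>y_1]\lesssim\frac{(y/y_1)^{\beta p}}{h(y)}.$$
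*Also $\mathbb EV(y+F)\lesssim V(y)$ and $\mathbb E[V(y+F);F>y]\lesssim|J|h(y)V(y)$. The same holds for $\hat V(y+R)$.*

*Proof.* Apply Lemma 8(b) before and after the first time that $X-X_u$ exceeds $y_1$. This gives
$$\mathbb P(R>y_1,F>y_2)\lesssim|J|^2h(y_1)h(y_2). \tag{5}$$
Separately, $\mathbb P(R\vee F>y_1)\lesssim|J|h(y_1)$. Sum over dyadic values of $R$ and $F$, as in (4), and use (3). ∎

Let $\Pi$ denote the tail of the Lévy measure of the ascending ladder time process.

**Lemma 12.** *We have $\Pi(T)\asymp1/v(T)$. There is $\eta>0$ such that, for large $T$, $x\ge0$ and $0\le s\le T/2$,*
$$\frac{\Phi_{T-s}(x)}{\Pi(T)}=V(x)+O\Big(V(1+x)\Big[\Big(\frac{1+x}{c(T)}\Big)^\eta+\Big(\frac sT\Big)^\eta\Big]\Big).$$
*In particular, $\mathbb E[V(x-X_s);\overline X_s\le x]=V(x)$.*

*Proof.* Put $x'=1+x$. A path counted in $\Phi_{T-s}(x)-\Phi_{T+s}(x)$ stays below $x$ up to time $T/4$. At time $T-s$, its distance from $x$ is less than its subsequent rise. By Lemma 8,
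$$\Phi_{T-s}(x)-\Phi_{T+s}(x)\lesssim\frac{V(x')}{v(T)}\Big(\frac{1+s}T\Big)^{1/3}. \tag{6}$$

Suppose that $\overline X_T\le x$ and that the last ladder time before $T$ lies in $(u,2u]$. Then three things happen. We have $\overline X_{u/2}\le x$. The supremum over $J=[u,2u\wedge T]$ lies in $[0,x]$. After $J$, the process rises by at most the fall over $J$. Apply Lemma 8(c) to $X_u-X_{u/2}$. For large $u$, the probability is
$$\lesssim\frac{V(x')}{v(u)}\cdot\frac{x'}{c(u)}\cdot\frac{v(u)}{v(T)}.$$

Sum over $u=2^js_0$, for a large $s_0\le T/2$. By the compensation formula, the remaining paths contribute $\int_{[0,s_0]}\mathcal U(du,[0,x])\Pi(T-u)$. With $\mathcal U_0=\mathcal U([0,s_0]\times[0,x])$, we obtain
$$\mathcal U_0\Pi(T)\le\Phi_T(x),\qquad\Phi_{T+s_0}(x)\le\mathcal U_0\Pi(T)+\frac{CV(x')x'}{v(T)c(s_0)}.$$

Taking $x=1$ and $s_0$ large but fixed gives $\Pi\asymp1/v$. If $x'/c(T)$ is small, choose $s_0$ with $c(s_0)=\sqrt{x'c(T)}$, and use (2) and (6). Otherwise the estimate follows from Lemma 10. The last claim follows from the Markov property and dominated convergence. ∎

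### 2.4 Boundaries that are not too negative

For a boundary $g$, write $\mathcal P_t=\{X\le g\text{ on }[0,t]\}$ and
$$\Psi_T(t)=\mathbb P(\mathcal P_t,\ X\le0\text{ on }[t,T]),\qquad U(t)=\mathbb E[V(-X_t);\mathcal P_t].$$
By Lemma 12, $\Psi_T(t)/\Pi(T)\to U(t)$ as $T\to\infty$.

**Lemma 13.** *There is $\varepsilon_*>0$, with $\varepsilon_*c(8t)\le c(t)$ for large $t$, such that the following holds. Suppose that $g\ge-\varepsilon_*c$ on $[t_0,\infty)$, where $t_0$ is large. Then, for $t\ge t_0$, $T\ge2t$ and large $y$,*
$$P_g(2t)\asymp P_g(t),\qquad\mathbb E[V(X^*_t);X_t^*\ge y,\mathcal P_t]\lesssim V(y)h(y)\,tP_g(t),$$
$$\Psi_T(t)\asymp P_g(t)\frac{v(t)}{v(T)},\qquad U(t)\asymp P_g(t)v(t).$$
*The constants depend on $g$ only through $t_0$ and $P_g(t_0)$.*

We call such a boundary *regular*.

*Proof.* Choose $\delta>0$ with $\mathbb P(X_s\le-2\delta c(s))\ge p/2$ for large $s$. Then
$$\mathbb P(X\le-\delta c(s)\text{ on }[s,Ns])\ge\tfrac p2\,\Phi_{Ns}(\delta c(s))\gtrsim N^{-(1-p)}. \tag{7}$$
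Fix $N\ge8$ so that this probability is at least $2/N$. Then choose $\varepsilon_*$ with $\varepsilon_*c(Ns)\le\delta c(s)$.

Lemma 7 gives $P_g(Ns)\ge(2/N)P_g(s)$. This proves the first claim, and also $\int_0^tP_g\lesssim tP_g(t)$. The second claim follows from (4), applied to the minimum of $t$ and the crossing time of $g$.

The lower bound on $\Psi_T(t)$ follows from Lemma 7 and the first inequality in (7). For the upper bound, use $\Psi_T(t)\lesssim\mathbb E[V(X_t^*);\mathcal P_t]/v(T)$ and the second claim. Letting $T\to\infty$ gives the estimate on $U$. ∎

## 3 Proof of Theorem 1

The boundary $g=f$ is regular. In this section constants may depend on $f$. The exponent $\eta>0$ depends only on $X$ and may decrease from line to line.

Fix a large $k$. Write $t=2^k$, $c=c_k$, $M=M_k$, $\varepsilon=\varepsilon_k$ and $\ell'=\ell_k$. Put
$$\theta=\beta/48,\qquad y=M\varepsilon^{-\theta},\qquad Y=M\varepsilon^{-2\theta}.$$
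Choose $\ell$ with $\ell h(y)\in[1/2,1]$ and $t/\ell$ an integer. Note that
$$c(\ell')=\sqrt{Mc},\qquad \ell'/t\le\varepsilon^{\beta/2},\qquad 1/M\le\varepsilon.$$
By Lemma 8 and (3), the ratios $\ell/\ell'$, $V(M)/V(y)$ and $V(y)/V(Y)$ are $O(\varepsilon^\eta)$. The same holds with hats.

**Step 1: A local estimate.** For an interval $\Delta$, let
$$q_s(x,\Delta)=\mathbb P(\overline X_s\le x,\ x-X_s\in\Delta).$$
Split $[0,s]$ into thirds. Use Lemma 10 on the first third and on the time reversal of the last. Use Lemma 8(c) on the middle third. For large $s$ this gives
$$q_s(x,\Delta)\lesssim\frac{V(x)\hat V(\sup\Delta)(1+|\Delta|)}{s\,c(s)}. \tag{8}$$

Let $\mu_s$ be the law of $(\overline X_s,\overline X_s-X_s)$. The Wiener–Hopf factorisation and (8) give
$$\int_0^\infty\mu_s(da,db)\,ds=V(da)\hat V(db),\qquad\mu_s([0,Y]^2)\lesssim\frac Y{h(Y)\,s\,c(s)}. \tag{9}$$

We claim that, for $s\in[t/2,2t]$, $x\le Y$, $\sup\Delta\le Y$ and $|\Delta|\le M$,
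$$s\,q_s(x,\Delta)=\varphi_s(0)V(x)\int_\Delta\hat V(z)\,dz+O(\varepsilon^{1+\eta}\ell). \tag{10}$$
Estimates of this type are known for asymptotically stable walks [9, 18]. As in those works, we start from the Spitzer–Baxter identity. It reads
$$q\int_0^\infty e^{-qs}\,\mathbb Ee^{-a\overline X_s-b(\overline X_s-X_s)}ds=\exp\int_0^\infty e^{-qs}\big(\mathbb Ee^{-aX_s^+-bX_s^-}-1\big)\frac{ds}s.$$
Divide by $q$, differentiate in $q$, and invert the transforms. This shows that $s\mu_s$ is the integral over $u\in(0,s)$ of the convolution of $\mu_u$ with the law of $(X_{s-u}^+,X_{s-u}^-)$. Hence
$$s\,q_s(x,\Delta)=\int_0^sdu\int_{a\le x}\mu_u(da,db)\,\mathbb P\big(x-a-X_{s-u}\in(\Delta-b)\cap[0,\infty)\big).$$
Only $a,b\le Y$ contribute. We treat three ranges of $u$.

For $u\le\ell'$, Lemma 8(c) shows that the last probability equals
$$\varphi_s(0)\,|(\Delta-b)\cap[0,\infty)|+O\big(\varepsilon[Y/c+(\ell'/t)^{1/3}+1/M]\big).$$
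Integrating the first term over all $u>0$ gives the main term of (10), by (9). The second term is integrated against a mass $O(1/h(Y))$.

Extending the main term to $u>\ell'$ costs $O(\varepsilon Y/(h(Y)c(\ell')))$, by (9). The range $\ell'<u\le s/2$ contributes the same order.

The range $u>s/2$ contributes
$$\lesssim\frac Y{h(Y)\,t\,c}\Big(\ell'+\frac{tM}{c(\ell')}\Big).$$

Each of these errors is $O(\varepsilon^{1+\beta/6}Y/(Mh(Y)))$. Since $Y/M=\varepsilon^{-2\theta}$ and $1/h(Y)\lesssim\varepsilon^{-2\theta}\ell$, they are all $O(\varepsilon^{1+\beta/12}\ell)$. This proves (10).

**Step 2: The influence of the past.** Put $D=U(\ell)$. By Lemma 13, $D\asymp V(y)P_f(\ell)$. By (2), (3) and Lemma 13,
$$\mathbb E[V(\pm M-X_\ell);\mathcal P_\ell]=D(1+O(\varepsilon^\eta)),\qquad\mathbb E[V(X_\ell^*);X_\ell^*\ge Y/2,\mathcal P_\ell]\lesssim\varepsilon^\eta D. \tag{11}$$
On $[\ell,4t]$, the boundary lies between the constants $-M$ and $M$. Apply the Markov property at time $\ell$, Lemma 12 and (11) to these two constant boundaries. For $s\in I_k$ we obtain
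$$U(s)=D(1+O(\varepsilon^\eta)),\qquad P_f(s)=\Pi(s)D(1+O(\varepsilon^\eta)). \tag{12}$$

For $u\in I_k$, let $\pi_u(\Delta)=\mathbb P(\mathcal P_u,-X_u\in\Delta)$. The same comparison places $\pi_u(\Delta)$ between the two numbers
$$\mathbb E[q_{u-\ell}(\pm M-X_\ell,\Delta\pm M);\mathcal P_\ell].$$
Let $|\Delta|\le M$ and $z=(\sup\Delta)^+$. By (8),
$$\pi_u(\Delta)\lesssim\frac{D\varepsilon}t\hat V(z+M). \tag{13}$$
If $z\le Y/2$, use (10) on $\{X_\ell^*<Y/2\}$ and (8) on the complement. With (11) and $\ell\asymp V(y)\hat V(y)$, this gives
$$\pi_u(\Delta)=D\Big[\frac{\varphi_u(0)}u\int_\Delta\hat V+O\Big(\frac{\varepsilon^{1+\eta}}t\hat V(y+z)\Big)\Big]. \tag{14}$$

**Step 3: Switching on one piece of the boundary.** Divide $[t,3t]$ into consecutive intervals of length $\ell$. Let $J=[u,w]$ be one of them, with rise $R$ and fall $F$. Define
$$R_f=\sup_J(X-X_u-f),\qquad \Lambda_J=\mathbb E[(R-R_f)\hat V(R)V(F)].$$
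Then $|R-R_f|\le M$, and $|\Lambda_J|\lesssim M\ell$ by Lemma 11.

Let $J\subset I_k$ and put $z=-X_u$. The path stays below $f$ on $J$ exactly when $z\ge R_f$. It stays below $0$ on $J$ exactly when $z\ge R$. Moreover, $-X_w=z-R+F$. By the harmonicity of $V$,
$$U(w)-U(u)=\mathbb E\int_{R_f}^RV(z-R+F)\,\pi_u(dz),$$
where the integral is signed.

Replace $V(z-R+F)$ by $V(F)$. By (2) and (13), the cost is
$$\lesssim\frac{D\varepsilon}tV(M)\hat V(y)\lesssim D\varepsilon^{1+\eta}\frac\ell t.$$
The event $\{R>Y/4\}$ contributes the same order, by (13) and Lemma 11. On its complement, use (14) together with
$$\int_{R_f}^R\hat V=(R-R_f)\hat V(R)+O(M\hat V(M)).$$
Lemma 11 again controls the errors, and we obtain
$$U(w)-U(u)=D\Big[\frac{\varphi_u(0)}u\Lambda_J+O\Big(\varepsilon^{1+\eta}\frac\ell t\Big)\Big].$$
The sum of the brackets over $J\subset I_k$ is $O(\varepsilon)$. Together with (12), this yields
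$$\ln\frac{U(2t)}{U(t)}=\sum_{J\subset I_k}\frac{\varphi_u(0)}u\Lambda_J+O(\varepsilon^{1+\eta}). \tag{15}$$

**Step 4: Identification of the effective boundary.** For $s\in I_k$, let $W=(s,s+\ell')$. For a grid interval $J\subset W$ and $m\in\{0,2M\}$, let
$$E^m_J=\{X\le\sup_JX-m\text{ on }W\setminus J\}.$$
Given the increments in $J$, this event has probability $\hat\Phi_{u-s}(R-m)\Phi_{s+\ell'-w}(F-m)$.

The events $E_J^{2M}$ are disjoint. On $E_J^{2M}$, we have $\sup_WX-\sup_W(X-f)=R-R_f$.

The events $E_J^0$ cover all paths except those whose supremum lies within $\ell$ of an end of $W$. By Lemma 10 and (4), these exceptional paths have probability
$$\lesssim\frac{v(\ell)}{v(\ell')}+\frac{\hat v(\ell)}{\hat v(\ell')}\lesssim\varepsilon^\eta.$$
Therefore
$$\Big|\Gamma(s)-\sum_J\mathbb E[R-R_f;E_J^{2M}]\Big|\le M\sum_J\big(\mathbb P(E^0_J)-\mathbb P(E_J^{2M})\big)+CM\varepsilon^\eta. \tag{16}$$

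For fixed $J$, integrating the conditional probability over all positions of the window gives $H(R-m,F-m)$, where
$$H(x,x')=\int_0^{\ell'-\ell}\hat\Phi_a(x)\Phi_{\ell'-\ell-a}(x')\,da=\int_0^{\ell'-\ell}\mu_a([0,x']\times[0,x])\,da.$$
The second equality holds because, as functions of the upper limit, both sides have the same Laplace transform.

By (9), $0\le H(x,x')\le\hat V(x)V(x')$. For $x,x'\le Y$, the difference is
$$\lesssim\frac Y{h(Y)c(\ell')}\lesssim\varepsilon^{1/2-4\theta}\ell.$$
Using (2) and Lemma 11, we conclude that
$$\mathbb E\big|H(R-m,F-m)-\hat V(R)V(F)\big|\lesssim\varepsilon^\eta\ell,\qquad m\in\{0,2M\}.$$

Now multiply (16) by $\varphi_s(0)/s$ and integrate over $I_k$. This weight is $O(1/(tc))$, and it varies by $O(\varepsilon^\eta/(tc))$ over a window. The grid intervals within $\ell'$ of the ends of $I_k$ contribute $O(\varepsilon\ell'/t)$. Hence
$$\int_{I_k}\frac{\varphi_s(0)}s\Gamma(s)\,ds=\sum_{J\subset I_k}\frac{\varphi_u(0)}u\Lambda_J+O(\varepsilon^{1+\eta}).$$

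**Step 5: Conclusion.** Since $|\Gamma|\le M$ and $1/c\le\varepsilon^2$, Lemma 8(c) gives
$$\mathbb P(X_s\le\Gamma(s))-\mathbb P(X_s\le0)=\varphi_s(0)\Gamma(s)+O(\varepsilon^2).$$
By (15) and Step 4,
$$\ln\frac{U(2^{k+1})}{U(2^k)}=\int_{I_k}\big[\mathbb P(X_s\le\Gamma(s))-\mathbb P(X_s\le0)\big]\frac{ds}s+O(\varepsilon_k^{1+\eta}).$$
By (12) and Lemma 12, $P_f(T)/P_1(T)\sim U(2^k)/V(1)$ for $T\in I_k$. Sum over $k$. The last incomplete block contributes $o(1)$, and the initial constants are absorbed into the first terms $r_k$. ∎

## 4 Proof of Theorem 2

### 4.1 Preliminaries

In this section a *level* is a number $y\in\{1,2,4,\dots\}$. Define $\lambda_k(s,y)$ like $\lambda(s,y)$, but using only intervals contained in $I_k$. Let $N_k(y)$ be the largest number of points of $\{f<-y\}\cap I_k$ at mutual distances at least $1/h(y)$. Put
$$a_k=\frac1{2^kc_k}\sum_{y\le c_k}y\int_{I_k}\min\{1,\lambda_k(s,y)h(y)\}\,ds,\qquad b_k=\frac1{2^kc_k}\sum_{y\le c_k}\frac{yN_k(y)}{h(y)}.$$
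Both sequences are bounded.

The integrand and $N_k(y)$ decrease in $y$, and $h(2y)\asymp h(y)$. So we may restrict either sum to $y_0\le y\le\delta c_k$, for fixed $y_0$ and $\delta$. This changes it by at most a bounded factor and an additive $O(1/c_k)$. Note that $\sum1/c_k<\infty$.

We also have
$$1+A(T)\asymp1+\sum_{2^k\le T}a_k,\qquad1+B(T)\asymp1+\sum_{2^k\le T}b_k. \tag{17}$$
For the first relation, observe that an interval $J$ on which $f>y$ has weight $|J|\min\{1,|J|h(y)\}$. Cutting $J$ into boundedly many parts changes the total weight by a bounded factor. Since $1/h(y)\lesssim2^k$, only adjacent blocks matter.

For the second, $N_k(y)/h(y)$ is comparable to the measure of the $1/(2h(y))$-neighbourhood of $\{f<-y\}\cap I_k$. Again only adjacent blocks matter.

### 4.2 One step of the iteration

Let $g$ be regular, and compute $a_k$ and $b_k$ for $g$. Let $t=2^k$ be large and $T\ge16t$. Write $c=c_k$ and $\Psi=\Psi_T$, and put
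$$a_k^*=\sum_{j=k-1}^{k+2}a_j+\frac1c,\qquad b_k^*=\sum_{j=k}^{k+2}b_j+\frac1c.$$
Lemmas 10 and 13 give
$$\Psi(t)\asymp\frac{P_g(t/4)\,v(t)}{v(T)}\asymp\frac{P_g(t)\,t}{\hat v(t)v(T)}. \tag{18}$$

Let $G_t$ be the event that $\mathcal P_{8t}$ holds, $X\le0$ on $[8t,T]$, and $\sup_{[t,8t]}X>0$.

Let $H_t$ be the set of paths in $\mathcal P_t$ for which some $s\in[t,8t]$ satisfies
$$g(s)<0,\qquad X_s>g(s),\qquad\sup_{[t/2,T]}X\le|g(s)|.$$

**Lemma 14.** *We have $\mathbb P(G_t)\lesssim a_k^*\Psi(t)$. The set $H_t$ is contained in an event of probability $\lesssim b_k^*\Psi(t)$.*

*Proof.* Fix a large level $y_0$. Let $J=[u,w]\subset[t/2,8t]$, $r\in[t/2,u]$ and $y_0\le y\le c$. Let $E$ be an event determined by the increments in $J$. We claim that
$$\mathbb P\big(\mathcal P_{t/4},\ X\le4y\text{ on }[r,T],\ \sup_JX>-4y,\ E\big)\lesssim\frac{\Psi(t)\,y}{v(t)\,c}\,\mathbb E[\hat\Phi_{u-r}(8y+R)V(y+F);E]. \tag{19}$$
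Indeed, given all other increments, $X_{t/2}-X_{t/4}$ must lie in an interval of length $8y$. Looking backwards from $u$ to $r$, the process rises by at most $8y+R$. Looking forwards from $w$ to $T$, it rises by at most $8y+F$. Independence, Lemmas 8(c) and 10, and (18) give (19).

*The set $H_t$.* Suppose that $|g(s)|>2y_0$. Choose the level $y$ with $y<|g(s)|\le2y$; then $y\le c$ by regularity. The set $\{g<-y\}\cap I_j$ is covered by $2N_j(y)$ intervals of length at most $1/h(y)$. Apply (19) to each of them with $r=t/2$. By Lemmas 10 and 11, each contributes $\lesssim\Psi(t)y/(tc\,h(y))$.

For $|g(s)|\le2y_0$, cover all of $[t,8t]$ at the level $y_0$. This contributes $O(\Psi(t)/c)$. Summing proves the claim.

*The event $G_t$.* Fix a level $y$. We first construct a finite partition of $[t/2,8t]$ into intervals $J$ with $|J|\le1/h(y)$ and with the following two properties.

* Either $|J|\ge1/(2h(y))$, or each endpoint of $J$ lies in $\{g\le y\}\cup\{t/2,8t\}$. In the second case we call $J$ *short*.
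* Up to an arbitrarily small additive error,
$$\sum_J|J|^2h(y)\lesssim\sum_{j=k-1}^{k+2}\int_{I_j}\min\{1,\lambda_j(s,y)h(y)\}\,ds. \tag{20}$$

Take a finite $\xi$-dense subset of $(\{g\le y\}\cap[t/2,8t])\cup\{t/2,8t\}$ that contains both ends. Each resulting interval longer than $4\xi$ contains an interval of half its length on which $g>y$. The other intervals contribute $O(\xi th(y))$ to the sum. Finally, subdivide the intervals longer than $1/h(y)$ into equal parts of length between $1/(2h(y))$ and $1/h(y)$.

For $r\in[t/2,t]$, put $S_r=\sup_{[r,8t]}X$. On $G_t$ we have $S_r>0$. We estimate $\mathbb P(G_t)$ for each $r$ and then average over $r$.

The part where $S_r\le2y_0$ has probability $\lesssim\Psi(t)/c$, by (19) with $J=[r,8t]$.

Suppose that $2y<S_r\le4y$ for a level $y\in[y_0,c]$. Then $S_r$ is the supremum over $J\cap[r,8t]$ for some $J=[u,w]$ in the partition at level $y$. There are two cases.

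If $r<u$, apply (19) to $J$. When $J$ is short, $X\le y$ at both of its endpoints, so $R\wedge F>y$. By Lemma 10, the average of $\hat\Phi_{u-r}(z)$ over $r$ is $\lesssim\hat V(z)/\hat v(t)$. Lemma 11 therefore bounds the averaged contribution by a constant times
$$\Psi(t)\frac{y\,|J|^2h(y)}{t\,c}. \tag{21}$$

If $r\in J$, apply (19) to $[r,w]$ and bound $\hat\Phi$ by $1$. When $J$ is short, the fall exceeds $y$. In either case the expectation is $\lesssim|J|h(y)V(y)$. These values of $r$ have relative measure at most $2|J|/t$, and $V(y)\le v(t)$. So we obtain (21) again.

It remains to treat $S_r>2y$, where $y$ is the largest level not exceeding $c$. Here $-X_{8t}$ is at most the fall over $J\cap[r,8t]$ plus the modulus of the increment over $[w,8t]$. By (4), the probability is
$$\lesssim\frac{\Psi(t)}{v(t)}\,\mathbb E[V(y+F);E],$$
where $E$ imposes the same conditions on the rise and the fall as before. Since $y\asymp c$ and $\hat V(y+R)\gtrsim\hat v(t)$, the two preceding estimates apply and give (21).

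Summing (21) and using (20) completes the proof. ∎

For the reverse estimates we need a lower bound on the probability of approaching the boundary. The constant $L$ is that of Lemma 9(b).

**Lemma 15.** *There are $\delta>0$ and $y_0$ such that the following holds. Let $u\in[5t/3,4t]$ and $y_0\le y\le\delta c$. Let $\Delta\subset[-Ly,-3y]$ be an interval of length $y/2$. Then*
$$\mathbb P(\mathcal P_t,\ X\le-2y\text{ on }[t,u],\ X_u\in\Delta)\gtrsim P_g(t)\frac{y\hat V(y)}{c\,\hat v(t)}.$$

*Proof.* By Lemmas 7 and 9(a), $\mathbb P(\mathcal P_t,X_t\le-2c)\gtrsim P_g(t)$. By Lemma 13, the part where $X_t<-Qc$ has probability $O(Q^{-\beta})P_g(t)$. So, for a large constant $Q$,
$$\mathbb P(\mathcal P_t,\ -Qc\le X_t\le-2c)\gtrsim P_g(t).$$

Apply the same argument to the reversed increments on $[3t/2,u]$, using Lemmas 8(b) and 10. With probability $\gtrsim\hat V(y)/\hat v(t)$,
$$\sup_{[3t/2,u]}X\le X_u+y\qquad\text{and}\qquad X_{3t/2}-X_u\in[-Qc,-2c].$$

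It remains to join the two parts. Take $\delta\le1/L$. Let $x\in[-Qc,-2c]$, and let $\Delta'\subset[-(Q+1)c,-2c]$ be an interval of length $y/2$. We need
$$\mathbb P(x+X\le-c\text{ on }[0,t/2],\ x+X_{t/2}\in\Delta')\gtrsim y/c. \tag{22}$$

Put $s=\xi t$, with $\xi$ small. By Lemma 8, there is an interval $\Delta_0\subset[-Cc(s),Cc(s)]$ of length $\gtrsim c(s)$ on which $\varphi_s\gtrsim1/c(s)$. These constants do not depend on $\xi$. If $y_0$ is large, $X_s$ lies in any given subinterval of $\Delta_0$ of length $y/2$ with probability $\gtrsim y/c(s)$.

Requiring in addition that $X_s^*<c/2$ removes only $O(\xi y/c(s))$. Indeed, otherwise $X$ moves by at least $c/4$ on one half of $[0,s]$, and Lemma 8(c) applies to the other half. Fix $\xi$ so small that this loss is negligible and $Cc(s)\le c/4$. Then fix $\delta$ so that $\delta c\le|\Delta_0|$.

By Lemma 9(a), the following has probability $\gtrsim1$. During $[0,t/2-s]$, the process $x+X$ stays below $-3c/2$, and it ends at a point $x'$ with $\Delta'-x'\subset\Delta_0$. This proves (22). ∎

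**Lemma 16.** (a) *There is an event of probability at least $\Psi(t)(C^{-1}b_{k+1}-C/c)$ on which $\mathcal P_t$ holds, $X\le0$ on $[t,T]$, and $X$ crosses $g$ in $[2t,4t]$.*

(b) *There is an event $E\subset\mathcal P_t$ of probability at least $\Psi(t)(C^{-1}a_{k+1}-C/c)$ with the following property. For each path in $E$, there are a level $y$ and an interval $J\subset[2t,4t]$ such that*
$$g>y\text{ on }J,\qquad\sup_JX\in(y/2,y],\qquad X\le-2y\text{ on }[t,T]\setminus J.$$

*Proof.* We use only levels in $[y_0,\delta c]$.

(a) Choose $N_{k+1}(y)$ separated points of $\{g<-y\}\cap I_{k+1}$. For each such point $s$, let $J=[u,w]$ be centred at $s$, with length $2/(3h(y))$. Require the following.

* The event of Lemma 15 occurs, with $\Delta=[-7y/2,-3y]$.
* The increments on $[u,s]$ stay within $y/16$ of a straight line rising by $21y/8$.
* The increments on $[s,w]$ stay within $y/16$ of a straight line falling by $3y$.
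* On $[w,T]$, the process rises by at most $y$.

Then $X_s>-y>g(s)$ and $\sup_JX\in(-y,-y/4]$. Moreover, $X\le-2y$ on $[t,T]\setminus J$. So each path belongs to at most two of these events. By Lemmas 9(a), 10 and 15, together with (3) and (18), each event has probability $\gtrsim\Psi(t)y/(tc\,h(y))$. Summing gives (a).

(b) Call the increments in $J$ a *bump* if $4y\le R\le Ly$ and $F\ge4y$. We claim that a bump has probability $\gtrsim(|J|h(y))^2$ in each of two cases.

The first case is $|J|=1/(2h(y))$. Here the claim follows from Lemma 9(a), by going up and then down by $6y$.

The second case is that $|J|\le1/h(y)$ and $y$ is a jump level. Require one jump in $[8y,Ly/2]$ in the first half of $J$, and one jump of size at most $-8y$ in the second half. Require that there be no other jump of modulus at least $8y$. The remaining part of the process is independent of these jumps. By Lemma 9(a), it stays within $y$ of its starting point with probability $\gtrsim1$. The claim follows.

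Given a bump in $J=[u,w]$, apply Lemma 15 with $\Delta=(y/2-R,y-R]$. Require also that the process rise by at most $y$ on $[w,T]$. If $g>y$ on $J$, this gives an event of the kind described in (b), with probability
$$\gtrsim\Psi(t)\frac{y\,|J|^2h(y)}{t\,c}.$$
Events belonging to different levels, or to disjoint intervals at the same level, are disjoint.

Put $\psi(s,y)=y\min\{1,\lambda_{k+1}(s,y)h(y)\}$. Call $(s,y)$ *good* if $y$ is a jump level or $\lambda_{k+1}(s,y)h(y)\ge1$. Pack each maximal open interval of $I_{k+1}$ on which $g>y$ with disjoint closed intervals of length $1/(2h(y))$, if its length is at least $1/h(y)$. If it is shorter and $y$ is a jump level, use one closed interval of half its length. The union $E$ of the resulting events satisfies
$$\mathbb P(E)\gtrsim\frac{\Psi(t)}{t\,c}\int_{I_{k+1}}\sum_{y:\,(s,y)\text{ good}}\psi(s,y)\,ds. \tag{23}$$

It remains to account for the pairs that are not good. Given such a pair $(s,y)$, take $y'$ from Lemma 9(b). We always have $\psi(s,y')\ge\psi(s,y)/L$. If $(s,y')$ is not good either, then $y'h(y')\ge2yh(y)$, and so $\psi(s,y')\ge2\psi(s,y)$.

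Repeat this until a good level, or a level below $y_0$, is reached. If that level is $2^{-j}y$, then
$$\psi(s,y)\le2L\,2^{-j/\log_2L}\,\psi(s,2^{-j}y).$$
Summing over $y$ shows that the sum over all levels is at most $C$ times the sum over good levels, plus $C$. Now (b) follows from (23). ∎

### 4.3 Iteration

Fix a large constant $t_0$, and put $\bar f=\max\{f,-\varepsilon_*c\}$. By Section 4.1, replacing $f$ by $\bar f$ preserves (17). We may assume that $T$ is large.

We let $k$ run through one residue class modulo $3$, from a large constant up to the last value with $16\cdot2^k\le T$. By Lemma 13, the first value of $\Psi$ is comparable to $P_1(T)$, and the last is comparable to $P_g(T)$.

**Upper bound.** Let $g=\infty$ on $[0,t_0]$ and $g=\bar f$ afterwards. Then $P_f\le P_g$, and the constants of Lemma 13 do not depend on $f$.

A path counted in $\Psi(8t)$ either belongs to $G_t$, or is counted in $\Psi(t)$ and avoids the event of Lemma 16(a). Hence
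$$\ln\frac{\Psi(8t)}{\Psi(t)}\le Ca_k^*-C^{-1}b_{k+1}.$$
Choose the residue class that maximises $\sum b_{k+1}$. Summing and using (17) gives the upper bound.

**Lower bound.** Choose the residue class that maximises $\sum a_{k+1}$. Let $g=\infty$ on $[0,t_0]$. Afterwards, let $g=\bar f$ in the interiors of the blocks $I_{k+1}$ with $k$ in this class, and $g=\bar f\wedge0$ elsewhere. In particular, $g\le0$ on $[t/2,t]$ at every step.

The event defining $\Psi(t)$ is disjoint from the event $E$ of Lemma 16(b). A path in either of them that crosses $g$ in $[t,8t]$ belongs to $H_t$. For $E$, this holds because a crossing can only occur outside $J$, where it forces $g(s)<-2y$. Therefore
$$\Psi(8t)\ge\Psi(t)\big(1+C^{-1}a_{k+1}-Cb_k^*\big).$$
By Lemma 13, we also have $\Psi(8t)\gtrsim\Psi(t)$. Since $a_{k+1}$ is bounded, it follows that
$$\ln\frac{\Psi(8t)}{\Psi(t)}\ge C^{-1}a_{k+1}-Cb_k^*.$$
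Summing gives the lower bound for $P_g$.

To return to $f$, suppose that $f\ge-\Lambda c$ on $[t_1,\infty)$, where $t_1\ge t_0$ is large. Call a block $I_j$ *bad* if $f\ne\bar f$ somewhere in it. Every large bad block has $b_j\gtrsim1$. By Lemma 9(a),
$$\mathbb P(X\le-\Lambda c_{j+1}\text{ on }I_j)\ge e^{-C_\Lambda}.$$
Lemma 7 now gives $P_f(T)\ge P_f(t_1)P_g(T)e^{-C_\Lambda n}$, where $n$ is the number of bad blocks meeting $[t_1,T]$. Since $n\lesssim1+B(T)$, the proof is complete. ∎

## 5 Proof of Theorem 3 and of the corollaries

If $B(\infty)<\infty$, then $b_k\to0$, and so the negative part of $f$ is $o(c)$. In particular, $f$ is regular. Theorem 2 therefore settles the two cases in which exactly one of the integrals diverges.

Suppose that both are finite. Then Theorem 2 gives $P_f\asymp P_1$, and it remains to prove convergence. Take $g=f$, and allow constants to depend on $f$.

Consider a path counted in $\Psi_T(t)$ but not in $\Psi_T(8t)$. If it is non-positive on $[t/2,t]$, it belongs to $H_t$. Otherwise it belongs to $G_{t/8}$. By Lemma 14,
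$$\Big|\frac{\Psi_T(8t)}{\Psi_T(t)}-1\Big|\lesssim a_k^*+a_{k-3}^*+b_k^*,\qquad t=2^k\le T/16. \tag{24}$$
The right-hand side is summable.

Let $t'$ be the power of $8$ with $2t'\le T<16t'$. We claim that $P_f(T)\sim\Psi_T(t')$.

Fix $\xi>0$, and put $y=\xi c(t')$ and $S=\sup_{[t',T]}X$. Since $b_k\to0$, we have $f\ge-y$ on $[t',T]$ for large $T$. Since $a_k\to0$, we can partition $[t',T]$ with mesh $o(T)$ so that $f\le y$ at all interior partition points.

If $S<-2y$, the path stays below both $f$ and $0$ on $[t',T]$. Given the path up to time $t'/2$, the event $|S|\le2y$ has probability $O(\xi)$.

Finally, suppose that $S>2y$ and that the path stays below $f$. Then some interval of the partition has $R\wedge F>y$, or one of the two end intervals has $R\vee F>y$. By (5) and Lemma 8(b), this has probability $o(1)$, independently of the past.

Since $\Psi_T(t')\asymp P_f(t'/2)$ and $\xi$ is arbitrary, the claim follows.

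Combining the claim with (24), we get
$$\lim_{j\to\infty}\limsup_{T\to\infty}\Big|\frac{P_f(T)}{\Psi_T(8^j)}-1\Big|=0.$$
For each $j$, Lemma 12 gives $\Psi_T(8^j)/P_1(T)\to U(8^j)/V(1)$. Hence $P_f/P_1$ converges. ∎

**Proof of Corollary 4.** The first statement is immediate from Theorem 2. If $\gamma<\gamma_*$, both integrals converge, and Theorem 3 applies.

If $\gamma>\gamma_*$, there are $\gamma'<\gamma$ and $T_n\to\infty$ with $c(T_n)\le T_n^{\gamma'}$. Then $c(t)\le t^\gamma$ on $[T_n^{\gamma'/\gamma},T_n]$. So $A(T_n)\gtrsim\ln T_n$ for $f=1+t^\gamma$, and $B(T_n)\gtrsim\ln T_n$ for $f=1-t^\gamma$. Apply the lower and the upper bound of Theorem 2, respectively. ∎

**Proof of Corollary 5.** Take $f=1$ on $E$ and $f=\infty$ elsewhere. Then $B=0$, and $\lambda(t,y)=l_j$ on the $j$-th gap. Since $h(y)\asymp y^{-\alpha}$, a gap with $l_j\le u_j$ contributes to $A$ an amount comparable to
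$$\frac{l_j}{u_j}\int_0^1\min\Big\{1,\frac{l_j}{u_j}z^{-\alpha}\Big\}\,dz\asymp\phi(l_j/u_j).$$
Here we have included the values $y\le1$, whose total contribution is finite. If $l_j>u_j$ infinitely often, then both $A$ and the series diverge. Apply Theorem 3. ∎

**Proof of Corollary 6.** The function $r^2h(r)$ is non-decreasing. Hence, for large $t$,
$$1/h(y)\lesssim y^2\quad(y\ge1),\qquad c(t)\gtrsim\sqrt t,\qquad h(zc(t))\le\frac1{z^2t}\quad(z\le1).$$

Substitute $y=zc(t)$ in the definition of $A$, and use that $\lambda$ decreases in $y$. This bounds $A(\infty)$ by a constant plus a multiple of its Brownian value.

For $B$, the Brownian condition implies that $f\ge-2^{k/2}$ on $I_k$ for large $k$. At the remaining levels, $N_k(y)/h(y)$ is at most a multiple of the measure of the $y^2$-neighbourhood of $\{f<-y\}\cap I_k$. So $b_k$ is at most a multiple of its Brownian value, and (17) completes the proof. ∎
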